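\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={6.5in,9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{The Rate of Fire Containment in Grids\\ of Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many firefighters are needed in Hartnell's model to contain every finite outbreak in the $d$-dimensional square lattice, $d\geq3$. Develin and Hartke proved that no constant number per time step is enough, and later work showed that the number needed at time $t$ has order $t^{d-2}$. We determine the critical coefficient of $t^{d-2}$ up to a factor independent of $d$. It equals $\kappa_d\,2^d/(d-1)!$, where $\kappa_d\geq(1-1/d)^d$ for all $d\geq 3$ and $\kappa_d<e$ for all large $d$. The previously known strategy gives only $\kappa_d\leq d-1$. In three dimensions we show that the critical coefficient lies between $32/27$ and $7/4$. Finally, we find the asymptotic number of vertices that one firefighter per time step can save in a finite grid. For a fire starting at a corner of $P_n\times P_n\times P_n$ it is $(\sqrt6+o(1))n^{3/2}$, which closes the gap between $n^{3/2}$ and $n^2$ left by Develin and Hartke.
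\end{abstract}

\section{Introduction}

In the firefighter problem of Hartnell~\cite{Hartnell}, a finite set of vertices of a graph catches fire at time $0$. In time step $t=1,2,\ldots$, at most $f(t)$ unburnt vertices are defended by firefighters, after which every undefended neighbor of a burnt vertex becomes burnt. Both states are permanent. The outbreak is \emph{contained} if only finitely many vertices ever burn. If the fire is read as an infection, then $f(t)$ is the supply of vaccine, and we are asking how quickly the supply must grow.

The two dimensional square grid is well understood. Wang and Moeller~\cite{WangMoeller} and Fogarty~\cite{Fogarty} studied containment with two firefighters per time step. Ng and Raff~\cite{NgRaff} and Feldheim and Hod~\cite{FeldheimHod} showed that the critical average rate is exactly $3/2$, and Deutch, Feldheim, and Hod~\cite{DFH} extended this to a bounded number of layers. For the grid $\LL^d$ with $d\geq3$, Develin and Hartke~\cite{DevelinHartke} proved that $2d-1$ firefighters per time step are needed for an outbreak at one vertex, and that no constant number contains all finite outbreaks. They conjectured that no function $f(t)=o(t^{d-2})$ does either. Dyer, Mart\'inez-Pedroza, and Thorne~\cite{DMT} proved this for polynomial $f$, and showed that $O(t^{d-2})$ firefighters are enough to defend a distant sphere before the fire arrives. Amir, Baldasso, and Kozma~\cite{ABK} proved the full conjecture, for all Cayley graphs of polynomial growth.

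These results settle the exponent and leave open the coefficient, which is the analogue of the planar constant $3/2$. We write the critical rate as
\[
\kappa_d\,\frac{2^d}{(d-1)!}\,t^{d-2}.
\]
Defending a sphere gives $\kappa_d\leq d-1$, and we know of no better bound in the literature. In Section~\ref{sec:high} we prove that
\[
\kappa_d\geq\Bigl(1-\frac1d\Bigr)^d\quad\text{for all }d\geq3,
\qquad\text{and}\qquad
\kappa_d<e\quad\text{for all large }d.
\]
Thus $\kappa_d$ lies between two positive absolute constants, and defending a sphere is wasteful by a factor of order $d$. The lower bound comes from running the argument of~\cite{ABK} with the sharp isoperimetric inequality; Bressan and Talamini~\cite{BressanTalamini} make the corresponding calculation in the Euclidean plane. The upper bound is our main result. Its strategy builds a sequence of leaky barriers, each of which only delays the fire. Delaying barriers of a different kind are used in a continuous planar model by Kim et al.~\cite{Kim}.

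In Section~\ref{sec:three} we lower the upper bound on the coefficient in $\LL^3$ from $8$ to $7/4$, which is within a factor $3/2$ of our lower bound. In Section~\ref{sec:finite} we turn to the finite grid $P_n\times P_n\times P_n$ with one firefighter per time step. There Wang and Moeller saved order $n^{3/2}$ vertices, and Develin and Hartke proved an upper bound of $O(n^2)$. We show that the construction of Wang and Moeller is asymptotically optimal, in every dimension $d\geq 3$ and for every starting vertex.

We use the following notation. The graph $\LL^d$ has vertex set $\mathbb{Z}^d$, and $x,y$ are adjacent if $\norm{x-y}=1$, where $\norm{x}=\sum_i|x_i|$. Let $D_r=\{x:\norm{x}=r\}$ and $s_d=2^d/(d-1)!$. For fixed $d\geq2$ we have $|D_r|=s_dr^{d-1}+O(r^{d-2})$, so the ball of radius $r$ has $(1+o(1))s_dr^d/d$ vertices. The boundary $\partial A$ is the set of vertices outside $A$ with a neighbor in $A$. The \emph{end} of a time step is the moment after the fire has spread. A vertex is \emph{saved} if it never burns. Logarithms are natural unless a base is shown.

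\section{\label{sec:high}High Dimensional Square Grids}

\begin{definition}
For $d\geq3$, let $\kappa_d$ be the infimum of those $\kappa>0$ for which every finite outbreak in $\LL^d$ can be contained with at most $\kappa s_dt^{d-2}$ firefighters in time step $t$.
\end{definition}

Since $s_dt^{d-2}\sim|D_t|/t$, the constant $\kappa_d$ measures the critical rate in units of $|D_t|/t$. We begin with the lower bound. It rests on the theorem of Wang and Wang~\cite{WangWang} that a ball in $\LL^d$ has the smallest boundary among all sets of its size.

\begin{lemma}\label{lem:iso}
If $A\subseteq\LL^d$ is finite and $|A|\geq s_dx^d/d$, then $|\partial A|\geq(1-o(1))s_dx^{d-1}$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Delete from $A$ a vertex $v$ with largest first coordinate. Then $v+e_1$ leaves the boundary and only $v$ can enter it, so the boundary does not grow. Repeat until $A$ has the size of a ball of radius $r=(1-o(1))x$. The theorem of Wang and Wang then gives $|\partial A|\geq|D_{r+1}|$.
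\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\geq3$ and $0<\kappa<(1-1/d)^d$. If $f(t)\leq\kappa s_dt^{d-2}$ for all large $t$, then no outbreak in $\LL^d$ with sufficiently many vertices can be contained. Hence $\kappa_d\geq(1-1/d)^d$.
\end{theorem}

\begin{proof}
Let $B_t$ be the burnt set at the end of step $t$, and let $F(t)=f(1)+\cdots+f(t)$. Every undefended vertex of $\partial B_t$ burns in the next step, so, as in~\cite{ABK},
\[
|B_{t+1}|\geq|B_t|+|\partial B_t|-F(t+1).
\]
Put $\lambda=1-1/d$ and $g(\tau)=s_d(\lambda\tau)^d/d$. We show by induction that if $\tau_0$ is a large integer and $|B_0|\geq g(\tau_0)$, then $|B_t|\geq g(\tau_0+t)$ for all $t$. Assume this for $t$, and put $\tau=\tau_0+t$. By Lemma~\ref{lem:iso} and $F(t+1)\leq F(\tau+1)$,
\[
|B_{t+1}|\geq g(\tau)+\Bigl(\lambda^{d-1}-\frac{\kappa}{d-1}-o(1)\Bigr)s_d\tau^{d-1}
\]
as $\tau\to\infty$. On the other hand, $g(\tau+1)=g(\tau)+(\lambda^d+o(1))s_d\tau^{d-1}$. Since
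\[
\lambda^{d-1}-\lambda^d=\frac{\lambda^d}{d-1}>\frac{\kappa}{d-1},
\]
we get $|B_{t+1}|\geq g(\tau+1)$ when $\tau_0$ is large enough.
\end{proof}

We now turn to containment. If the outbreak lies in the ball of radius $r_0$, we renumber the time steps so that it starts at time $r_0$. Then every vertex burnt by the end of step $t$ has norm at most $t$. The renumbering changes the supply in step $t$ by a factor $1+o(1)$, so it does not affect $\kappa_d$. We use it for the rest of this section and in the next. For example, if $\kappa>d-1$ and $t$ is large, then more than $|D_t|$ firefighters have arrived by step $t$, and they can defend $D_t$. This is the sphere strategy of~\cite{DMT}, and it gives
\begin{equation}\label{eq:sphere}
\kappa_d\leq d-1.
\end{equation}

The weakness of this strategy is that most of the firefighters available by time $t$ arrive in the last $O(t/d)$ steps. We will instead cut a sphere into many pieces and place the pieces at different radii, spread over a range of length proportional to $t$. The resulting barrier has gaps. We arrange them so that the fire can pass only by moving back toward the origin, which costs it time.

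\begin{definition}\label{def:barrier}
A step along an edge is \emph{outward} if it increases the norm, and \emph{inward} otherwise. A \emph{gauge} is a function $a\colon\LL^d\to\mathbb{R}$ that does not decrease on outward steps and decreases by at most $1$ on inward steps.

Suppose we are given gauges $a_1,\ldots,a_k$, integers $\rho<\rho'$ and $w\geq0$, and a real \emph{threshold} $c_u$ for each binary word $u$ of length less than $k$. Suppose also that each binary word $\omega$ of length $k$ has an integer radius $r_\omega$ with $\rho<r_\omega\leq\rho'$, and that the radii increase in the lexicographic order of the words. Let $W_\omega$ be the set of $x\in D_{r_\omega}$ such that for every $j$, with $u=\omega_1\cdots\omega_{j-1}$,
\[
a_j(x)<c_u\quad\text{if }\omega_j=0,\qquad\qquad a_j(x)\geq c_u-w\quad\text{if }\omega_j=1.
\]
The union $W$ of the sets $W_\omega$ is a \emph{staggered barrier} with \emph{overlap} $w$.
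\end{definition}

\begin{lemma}\label{lem:delay}
Every path that avoids $W$, starts at norm at most $\rho$, and ends at norm at least $\rho'$ has length greater than $\rho'-\rho+2w$.
\end{lemma}

\begin{proof}
Let $x^0,\ldots,x^L$ be a path with $\norm{x^0}\leq\rho$, $\norm{x^L}\geq\rho'$, and $L\leq\rho'-\rho+2w$. We show that it meets $W$. The path has at most $w$ inward steps. Hence the running maxima $m_j(i)=\max_{i'\leq i}a_j(x^{i'})$ satisfy
\begin{equation}\label{eq:runmax}
m_j(i)-w\leq a_j(x^i)\leq m_j(i).
\end{equation}
Define a word $\omega(i)$ one letter at a time. If its first $j-1$ letters form the word $u$, then its $j$th letter is $1$ when $m_j(i)\geq c_u$, and $0$ otherwise.

Suppose that $\omega(i)$ and $\omega(i+1)$ first differ in position $j$. Both use the same threshold there, and $m_j(i)\leq m_j(i+1)$, so $\omega(i)$ precedes $\omega(i+1)$. Thus $r_{\omega(i)}$ is nondecreasing in $i$, and the integer $\norm{x^i}-r_{\omega(i)}$ rises by at most $1$ at each step. It is negative for $i=0$ and nonnegative for $i=L$, so it vanishes for some $i$. For this $i$, the inequalities~\eqref{eq:runmax} give $x^i\in W_{\omega(i)}$.
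\end{proof}

Each letter should cut the sphere nearly in half, and the losses from the overlaps must have a bounded product however long the words are. We achieve this by letting later gauges involve more coordinates. For large $d$, set
\[
\alpha=\log\frac53,\qquad k=\lceil2\log_2d\rceil,\qquad b_j=1+\min(2^{j-2},k^3)\quad(3\leq j\leq k).
\]
Let $J=2+\sum_jb_j$, so that $J=O(\log^4d)$. Partition $\{3,\ldots,J\}$ into blocks $I_3,\ldots,I_k$ with $|I_j|=b_j$. We use the gauges
\[
a_j(x)=\max(x_j,0)\quad(j=1,2),\qquad a_j(x)=\sum_{i\in I_j}|x_i|\quad(3\leq j\leq k).
\]
Given a large integer $\rho$, let $\rho'=\lfloor5\rho/3\rfloor$. If $\omega$ is the binary expansion of $\nu\in\{0,\ldots,2^k-1\}$, let
\[
r_\omega=\bigl\lfloor\rho\,e^{\alpha(\nu+1)/2^k}\bigr\rfloor.
\]

\begin{lemma}\label{lem:count}
Let $\varepsilon>0$, let $d$ be sufficiently large, and let $\rho$ be sufficiently large in terms of $d$ and $\varepsilon$. For every integer $w\geq0$, the thresholds can be chosen so that for every word $\omega$, with $r=r_\omega$,
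\[
|W_\omega|\leq(1+\varepsilon)\,2^{-k}s_dr^{d-1}\exp\Bigl(0.54\,\alpha+\frac{3dw}{r}\Bigr).
\]
\end{lemma}

\begin{proof}
In this proof, asymptotic notation refers to $\rho\to\infty$ with $d$ fixed, and it is uniform in $w$ and in the thresholds.

We first compare the sphere with a product measure. Put $N=d-J-1$. A vertex $x\in D_r$ belongs to $W_\omega$ exactly when $y=(x_1,\ldots,x_J)$ lies in a certain set $E$, defined by one condition on each gauge. For $\norm{y}\leq r$, the number of vertices of $D_r$ that begin with $y$ is
\[
s_{N+1}(r-\norm{y})^N+O(r^{N-1})\leq s_{N+1}r^Ne^{-N\norm{y}/r}+O(r^{N-1}).
\]
Let $Z=(Z_1,\ldots,Z_J)$ have independent integer coordinates, with $\Pr(Z_i=z)$ proportional to $e^{-N|z|/r}$. The normalizing sum for each coordinate is $(1+o(1))2r/N$. Also
\[
s_{N+1}(2/N)^J=\frac{2^d}{N!\,N^J}\leq s_d(d/N)^J.
\]
Summing over $y\in E$ therefore gives
\begin{equation}\label{eq:product}
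|W_\omega|\leq(d/N)^Js_dr^{d-1}\bigl(\Pr(Z\in E)+o(1)\bigr).
\end{equation}
The gauges depend on disjoint sets of coordinates, so $\Pr(Z\in E)=q_1\cdots q_k$, where $q_j$ is the probability of the $j$th condition.

For $j=1,2$, take $c_u=w+1$ for every $u$ of length $j-1$. The $j$th condition is then either $Z_j\geq1$ or $Z_j\leq w$. The first has probability $\frac12-o(1)$, and the second has probability $1-\frac12e^{-Nw/r}+o(1)$. Since $2-e^{-z}\leq e^z$, in either case
\begin{equation}\label{eq:sign}
q_j\leq\tfrac12e^{Nw/r}+o(1).
\end{equation}

Now let $j\geq3$. The variable $(N/r)\sum_{i\in I_j}|Z_i|$ converges in distribution to a variable $G$ with density $x^{b_j-1}e^{-x}/(b_j-1)!$ on $x>0$. The limit is continuous, so the distribution functions converge uniformly. Let $\mu_j$ be the median of $G$, and let $p_j$ be its density at $\mu_j$. This density is log-concave, and hence so are $\Pr(G<x)$ and $\Pr(G\geq x)$. Bounding their logarithms by the tangent lines at $\mu_j$, we obtain, for $z\geq0$,
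\begin{equation}\label{eq:tangent}
\Pr(G<\mu_j+z)\leq\tfrac12e^{2p_jz},\qquad\Pr(G\geq\mu_j-z)\leq\tfrac12e^{2p_jz}.
\end{equation}

For a word $u$ of length $j-1$, let $r^-$ and $r^+$ be the least and greatest radii of words beginning with $u$, and let $r^*=2r^-r^+/(r^-+r^+)$. Take
\[
c_u=\frac{\mu_jr^*}{N}+\frac w2.
\]
For large $\rho$ we have $r^+/r^-\leq\exp(\alpha2^{1-j})$. So if $\omega$ begins with $u$, then
\[
\Bigl|\frac{r^*}{r}-1\Bigr|\leq\frac{r^+-r^-}{r^++r^-}\leq\tanh(\alpha2^{-j})\leq\alpha2^{-j}.
\]
With $z=\alpha2^{-j}\mu_j+Nw/(2r)$, it follows that $Nc_u/r\leq\mu_j+z$ and $N(c_u-w)/r\geq\mu_j-z$. By~\eqref{eq:tangent}, for either value of $\omega_j$,
\begin{equation}\label{eq:block}
q_j\leq\tfrac12\exp\bigl(\alpha2^{1-j}\mu_jp_j+p_jNw/r\bigr)+o(1).
\end{equation}

It remains to add up the exponents. Maximizing the density of $G$, and also $x$ times the density, and using $m!\geq\sqrt{2\pi m}\,(m/e)^m$, we find
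\[
p_j\leq\frac1{\sqrt{2\pi(b_j-1)}},\qquad\mu_jp_j\leq\sqrt{\frac{b_j}{2\pi}}.
\]
Since $\sqrt{1+2^i}\leq2^{i/2}+2^{-1-i/2}$, we have
\[
\sum_{j=3}^k2^{1-j}\mu_jp_j\leq\frac1{\sqrt{2\pi}}\sum_{i\geq1}\bigl(2^{-1-i/2}+2^{-2-3i/2}\bigr)=0.536\ldots<0.54.
\]
For large $d$ we also have
\[
2+\sum_{j=3}^kp_j\leq2+\frac1{\sqrt{2\pi}}\Bigl(\sum_{i\geq1}2^{-i/2}+k^{-1/2}\Bigr)=2.963\ldots+\frac1{\sqrt{2\pi k}}<3.
\]
Thus \eqref{eq:sign} and~\eqref{eq:block} give $\Pr(Z\in E)\leq(1+o(1))2^{-k}\exp(0.54\alpha+3dw/r)$. The additive errors here and in~\eqref{eq:product} can be absorbed because $k$ is fixed when $d$ is. Finally, $J^2/d\to0$ as $d\to\infty$, so $(d/N)^J<1+\varepsilon/2$ for large $d$. The lemma now follows from~\eqref{eq:product}.
\end{proof}

A delay makes the fire smaller relative to the supply of firefighters. In the next proof, this gain pays for a larger overlap in the following barrier, and hence for a longer delay.

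\begin{theorem}\label{thm:main}
For all sufficiently large $d$ we have $\kappa_d\leq2.7<e$. Consequently there is an absolute constant $C$ such that $8/27\leq\kappa_d\leq C$ for all $d\geq3$.
\end{theorem}

\begin{proof}
The second statement follows from the first, together with Theorem~\ref{thm:lower} and~\eqref{eq:sphere}. For the first, suppose that at least $2.7s_dt^{d-2}$ firefighters are available in every sufficiently late step $t$.

Say that the fire is in \emph{state} $(\rho,\Lambda)$ if at the end of step $\rho+\Lambda$ every burnt vertex has norm at most $\rho$. By waiting, we reach state $(\rho,0)$ with $\rho$ as large as we like, and $\rho$ will only increase afterwards. In this proof, $o(1)$ denotes a quantity that can be made arbitrarily small by choosing first $d$ and then the initial $\rho$ large, uniformly in all other parameters.

Suppose that the fire is in state $(\rho,\Lambda)$ with $0\leq d\Lambda/\rho<2\log d$. We build the barrier of Lemma~\ref{lem:count} with overlap
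\[
w=\Bigl\lceil\frac\Lambda3+\frac{\rho}{100d}\Bigr\rceil.
\]
Fix a word $\omega$ and put $r=r_\omega$. Let $r_-$ be the radius of the preceding word, or $\rho$ if $\omega$ is the first word. We defend $W_\omega$ during steps $r_-+\Lambda+1,\ldots,r+\Lambda$, skipping any vertex that is already defended. This is legal, since no vertex of norm $r$ can burn before the fire spreads in step $r+\Lambda$.

We check that there are enough firefighters. As $r\geq\rho$, we have $3dw/r\leq d\Lambda/r+0.03+o(1)$. Since $e^{0.54\alpha+0.03}=1.357\ldots$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:demand}
|W_\omega|\leq1.36\cdot2^{-k}s_dr^{d-1}e^{d\Lambda/r}.
\end{equation}
The number of steps assigned to $W_\omega$ is $r-r_-=(1-o(1))\alpha2^{-k}r$. In each of them, the supply divided by $2.7s_d$ is at least
\[
(r_-+\Lambda)^{d-2}\geq\Bigl(\frac{r_-}r\Bigr)^{d-2}\Bigl(1+\frac\Lambda r\Bigr)^{d-2}r^{d-2}=(1-o(1))\,e^{d\Lambda/r}r^{d-2}.
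\]
Here we used $2^k\geq d^2$ and $\Lambda/r<2(\log d)/d$. The total supply for $W_\omega$ is therefore at least
\[
(2.7\alpha-o(1))\,2^{-k}s_dr^{d-1}e^{d\Lambda/r}.
\]
Since $2.7\alpha=1.379\ldots$, this exceeds~\eqref{eq:demand}. So the whole barrier $W$ is defended by step $\rho'+\Lambda$, and none of it burns.

Consider a vertex burnt by the end of step $\rho'+\Lambda+2w$. It is joined to a vertex burnt by the end of step $\rho+\Lambda$ by a path of burnt vertices of length at most $\rho'-\rho+2w$. This path avoids $W$, so by Lemma~\ref{lem:delay} the vertex has norm less than $\rho'$. The fire is thus in state $(\rho',\Lambda+2w)$. Since $\rho'\leq5\rho/3$,
\[
\frac{d(\Lambda+2w)}{\rho'}\geq\frac{5d\Lambda/3+\rho/50}{5\rho/3}=\frac{d\Lambda}{\rho}+0.012.
\]

After finitely many barriers we therefore reach a state $(\rho,\Lambda)$ with $d\Lambda/\rho\geq2\log d$. Now let $R=\rho+\lfloor\rho/d\rfloor$, so that $|D_R|\leq(e+o(1))s_d\rho^{d-1}$. Steps $\rho+\Lambda+1,\ldots,R+\Lambda$ supply at least
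\[
\Bigl\lfloor\frac\rho d\Bigr\rfloor\cdot2.7s_d\rho^{d-2}\Bigl(1+\frac{2\log d}d\Bigr)^{d-2}=(2.7-o(1))\,d\,s_d\rho^{d-1}
\]
firefighters. These defend all of $D_R$ before the fire reaches it, and the outbreak is contained.
\end{proof}

\section{\label{sec:three}Three Dimensional Square Grid}

Theorem~\ref{thm:main} improves on~\eqref{eq:sphere} only when $d$ is large. In $\LL^3$, where $s_3=4$ and the sphere strategy needs about $8t$ firefighters in step $t$, we use a different method. Following the planar strategy of Feldheim and Hod~\cite{FeldheimHod}, we stop the fire one face at a time.

\begin{theorem}
In $\LL^3$, using $\lfloor ct\rfloor$ firefighters in step $t$, every finite outbreak can be contained if $c>7/4$, and some finite outbreak cannot be contained if $c<32/27$. Thus $8/27\leq\kappa_3\leq7/16$.
\end{theorem}

\begin{proof}
The negative statement follows from Theorem~\ref{thm:lower}. For the positive one, put
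\[
y_1=x_1+x_2+x_3,\quad y_2=x_1+x_2-x_3,\quad y_3=x_1-x_2+x_3,\quad y_4=x_1-x_2-x_3.
\]
Then $y_1+y_4=y_2+y_3$ and $\norm{x}=\max_i|y_i|$. Let $\varphi_1,\ldots,\varphi_8$ be the forms $y_1$, $y_2$, $y_3$, $y_4$, $-y_4$, $-y_1$, $-y_2$, $-y_3$, in this order. Given a small $\eta>0$, choose integers $r_0<h_1<\cdots<h_6=h_7=h_8$ with $h_i\leq\eta h_{i+1}$ for $i\leq5$. Define
\[
Q_t=\{x:\varphi_i(x)\leq\min(t,h_i)\text{ for all }i\},\qquad
V_t=\{x\in Q_t:\varphi_i(x)=h_i\text{ for some }i\}.
\]
Both sets increase with $t$, and both are constant for $t\geq h_6$.

Every neighbor of a vertex of $Q_{t-1}\setminus V_{t-1}$ lies in $Q_t$. So if $V_t$ is defended by step $t$ for every $t$, then by induction the fire lies in $Q_t\setminus V_t$ at the end of step $t$. In particular it never reaches $V_{h_6}$, and it is contained. We defend the vertices of $V_{h_6}$ in the order in which they enter the sets $V_t$. By step $t$ we have received $(c/2-o(1))t^2$ firefighters, and $V_t$ is empty for $t<h_1$. Taking $\eta$ small and $h_1$ large, we see that it is enough to prove
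\begin{equation}\label{eq:faces}
|V_t|\leq\bigl(\tfrac78+O(\eta)\bigr)t^2+O(t)\qquad(h_1\leq t\leq h_6).
\end{equation}

On a plane where one $y_i$ is a fixed integer, use two of the other three as coordinates. The lattice points are those for which both coordinates have the parity of $y_i$. Hence a face of $Q_t$ whose area is $A$ after scaling by $1/t$ contains $At^2/4+O(t)$ vertices. Suppose that $h_i\leq t<h_{i+1}$ with $i\leq5$, and put $h=h_i/t\in(0,1]$. Only the faces $\varphi_j=h_j$ with $j\leq i$ contribute to $V_t$. Replacing $h_1,\ldots,h_{i-1}$ by $0$ changes their scaled areas by $O(\eta)$, and the areas are then as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
i&\text{areas of faces }1,\ldots,i&\text{total}\\ \hline
1&3-h^2&3-h^2\\
2&\frac32+2h-\frac{h^2}2,\quad\frac32-h&3+h-\frac{h^2}2\\
3&\frac12+h,\quad1+h-\frac{h^2}2,\quad1-\frac{h^2}2&\frac52+2h-h^2\\
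4&\frac12,\quad1-\frac{(1-h)^2}2,\quad1-\frac{(1-h)^2}2,\quad\frac{(1-h)^2}2&\frac52-\frac{(1-h)^2}2\\
5&\text{four of at most }\frac12,\text{ and one of at most }1&\text{at most }3
\end{array}
\]
Each entry is the area of a rectangle cut by the constraint on the remaining form. For instance, when $i=2$ the second face is
\[
\{(y_1,y_3):-1\leq y_1\leq0,\ |y_3|\leq1,\ |h+y_3-y_1|\leq1\},
\]
which has area $\int_{-1}^0(2-h+y_1)\,dy_1=\frac32-h$.

Every total is at most $7/2$, which proves~\eqref{eq:faces} for $t<h_6$. When $t=h_6$, the last row still bounds the first five faces. The other three lie in the slab $-h_5\leq y_4\leq h_4$, so their scaled areas are $O(\eta)$. This proves~\eqref{eq:faces}.
\end{proof}

\section{\label{sec:finite}Finite Square Grids}

Fix $d\geq3$, and let $P_n^d$ be the subgraph of $\LL^d$ induced by $\{0,\ldots,n-1\}^d$. In this section the fire starts at time $0$ at a single vertex $v$, and one firefighter is available per time step. Let $\ell$ be the greatest distance from $v$ to a vertex of $P_n^d$, so that $d(n-1)/2\leq\ell\leq d(n-1)$.

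For $d=3$, the following estimate comes from the proof of Theorem~10 in~\cite{DevelinHartke}. To obtain it in all dimensions we use a special case of Macaulay's theorem~\cite{Macaulay}: if $H$ is a set of at most $t$ monomials of degree $t$, then at most $|H|$ monomials of degree $t+1$ have all their divisors of degree $t$ in $H$.

\begin{lemma}\label{lem:macaulay}
At the end of step $\ell$, at most $2^d\ell^2$ vertices are unburnt.
\end{lemma}

\begin{proof}
The grid is the union of $2^d$ boxes with a corner at $v$. Identify one of them with a box in $\{0,1,2,\ldots\}^d$, with $v$ at the origin. Let $H_0=\emptyset$. For $t\geq1$, let $H_t$ consist of the nonnegative integer vectors $x$ of norm $t$ for which either $x$ is a vertex of the box defended by step $t$, or $x-e_i\in H_{t-1}$ whenever $x_i>0$. By induction, every vertex of the box that has norm $t$ and lies outside $H_t$ is burnt by the end of step $t$.

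Let $q_t$ be the number of vertices of the box that have norm $t$ and are defended by step $t$. Then $q_1+\cdots+q_t\leq t$. Macaulay's theorem gives $|H_{t+1}|\leq|H_t|+q_{t+1}$ whenever $|H_t|\leq t$. By induction, $|H_t|\leq q_1+\cdots+q_t\leq t$ for all $t$. So at most $1+\cdots+\ell\leq\ell^2$ vertices of the box are unburnt at the end of step $\ell$.
\end{proof}

We also need the isoperimetric theorem of Bollob\'as and Leader~\cite{BollobasLeader}. It says that among subsets of $P_n^d$ of a given size, the boundary is minimized by an initial segment of the simplicial order. This order lists the vertices by increasing norm, breaking ties lexicographically.

\begin{lemma}\label{lem:gridiso}
If $A\subseteq P_n^d$, $|A|\to\infty$, and $|A|=o(n^d)$, then
\[
|\partial A|\geq(1-o(1))\frac{(d!\,|A|)^{(d-1)/d}}{(d-1)!}.
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is an initial segment. It then consists of all vertices of norm at most $r$ and a proper subset $S$ of those of norm $r+1$, where $r=o(n)$. Its boundary contains the other vertices of norm $r+1$, as well as $S+e_1$. Hence $|\partial A|\geq\binom{r+d}{d-1}$, while $|A|<\binom{r+d+1}{d}$.
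\end{proof}

\begin{theorem}
As $n\to\infty$, the maximum number of vertices of $P_n^d$ that can be saved is
\[
(1+o(1))\frac{\bigl((d-1)!\,\ell\bigr)^{d/(d-1)}}{d!},
\]
uniformly in $v$. In particular, for a corner of $P_n\times P_n\times P_n$ it is $(\sqrt6+o(1))n^{3/2}$.
\end{theorem}

\begin{proof}
Fix a small $\delta>0$. The lower bound is the fire wall of Wang and Moeller~\cite{WangMoeller}. Let $z$ be a corner at distance $\ell$ from $v$, and put $R=\lfloor((1-\delta)(d-1)!\,\ell)^{1/(d-1)}\rfloor$, so that $R=o(n)$. There are $\binom{R+d-1}{d-1}=(1-\delta+o(1))\ell$ vertices at distance $R$ from $z$, and each is at distance at least $\ell-R$ from $v$. For large $n$ we can defend them all before the fire arrives. This saves $\binom{R+d}d$ vertices, and letting $\delta\to0$ gives the lower bound.

For the upper bound, let $U_t$ be the set of vertices that are neither burnt nor defended at the end of step $t$. No vertex of $U_t\cup\partial U_t$ was burnt at the end of step $t-1$, so
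\begin{equation}\label{eq:shrink}
|U_t|+|\partial U_t|\leq|U_{t-1}|+t.
\end{equation}
Put $T=\ell+\lceil n^{3/4}\rceil$ and
\[
M=\frac{\bigl((1+\delta)(d-1)!\,\ell\bigr)^{d/(d-1)}}{d!}.
\]
Suppose that $|U_T|\geq M$. By Lemma~\ref{lem:macaulay}, for $\ell\leq t\leq T$ we have $M\leq|U_t|\leq2^d\ell^2=o(n^d)$. For these $t$, Lemma~\ref{lem:gridiso} gives $|\partial U_t|\geq(1+\delta-o(1))t$. Using~\eqref{eq:shrink} and Lemma~\ref{lem:gridiso} again, we find for $\ell<t\leq T$ and large $n$ that
\[
|U_{t-1}|-|U_t|\geq\Bigl(\frac{\delta}{1+\delta}-o(1)\Bigr)|\partial U_t|\geq c\,|U_t|^{1-1/d},
\]
where $c>0$ depends only on $d$ and $\delta$. As $|U_t|\geq M\to\infty$, this implies
\[
|U_{t-1}|^{1/d}\geq|U_t|^{1/d}+\frac{c}{2d}.
\]
Summing over $t$ gives $|U_\ell|^{1/d}\geq cn^{3/4}/(2d)$. But $|U_\ell|^{1/d}=O(n^{2/3})$ by Lemma~\ref{lem:macaulay}, a contradiction for large $n$.

Hence $|U_T|<M$, and at most $M+T=(1+o(1))M$ vertices are saved. Letting $\delta\to0$ completes the proof.
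\end{proof}

\section{Future Work}

We have not determined $\kappa_d$ exactly for any $d\geq3$, and this remains the central question. The smallest open case is to locate the critical coefficient for $\LL^3$ in the interval $[32/27,7/4]$. In the plane, the isoperimetric argument gives an average rate of $1$ while the truth is $3/2$, so Theorem~\ref{thm:lower} may well not be tight.

In high dimensions, our bounds place every limit point of $\kappa_d$ between $1/e$ and $2.7$. Does $\kappa_d$ converge, and if so, is the limit larger than $1/e$? The constant $2.7$ has not been optimized, and our proof of it requires $d$ to be very large. Good bounds in moderate dimensions would also be of interest.

Finally, the volume and boundary argument behind Theorem~\ref{thm:lower} applies to any finite symmetric generating set of $\mathbb{Z}^d$, whereas our barriers use the coordinate structure of $\LL^d$. Is the isoperimetric lower bound correct up to an absolute constant factor for every generating set?

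\begin{thebibliography}{99}

\bibitem{ABK} G.~Amir, R.~Baldasso, and G.~Kozma, The firefighter problem on polynomial and intermediate growth groups, \emph{Discrete Math.}, 343 (2020); arXiv:2002.11205.

\bibitem{BollobasLeader} B.~Bollob\'as and I.~Leader, Compressions and isoperimetric inequalities, \emph{J. Combin. Theory Ser. A}, 56 (1991), 47--62.

\bibitem{BressanTalamini} A.~Bressan and L.~Talamini, On the minimum speed for a fire blocking problem, arXiv:2610.36919, 2026.

\bibitem{DFH} A.~Deutch, O.~N.~Feldheim, and R.~Hod, Multi-layered planar firefighting, arXiv:2105.03759, 2021.

\bibitem{DevelinHartke} M.~Develin and S.~G.~Hartke, Fire containment in grids of dimension three and higher, \emph{Discrete Appl. Math.}, 155 (2007), 2257--2268; arXiv:math/0409195.

\bibitem{DMT} D.~Dyer, E.~Mart\'inez-Pedroza, and B.~Thorne, The coarse geometry of Hartnell's firefighter problem on infinite graphs, \emph{Discrete Math.}, 340 (2017), 935--950.

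\bibitem{FeldheimHod} O.~N.~Feldheim and R.~Hod, 3/2 firefighters are not enough, \emph{Discrete Appl. Math.}, 161 (2013), 301--306.

\bibitem{Fogarty} P.~Fogarty, \emph{Catching the Fire on Grids}, M.Sc. thesis, University of Vermont, 2003.

\bibitem{Hartnell} B.~Hartnell, Firefighter! An application of domination, conference presentation, University of Manitoba, Winnipeg, 1995.

\bibitem{Kim} S.-S.~Kim, R.~Klein, D.~K\"ubel, E.~Langetepe, and B.~Schwarzwald, Geometric firefighting in the half-plane, arXiv:1905.02067, 2019.

\bibitem{Macaulay} F.~S.~Macaulay, Some properties of enumeration in the theory of modular systems, \emph{Proc. London Math. Soc.}, 26 (1927), 531--555.

\bibitem{NgRaff} K.~L.~Ng and P.~Raff, A generalization of the firefighter problem on $\mathbb{Z}\times\mathbb{Z}$, \emph{Discrete Appl. Math.}, 156 (2008), 730--745.

\bibitem{WangWang} D.-L.~Wang and P.~Wang, Discrete isoperimetric problems, \emph{SIAM J. Appl. Math.}, 32 (1977), 860--870.

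\bibitem{WangMoeller} P.~Wang and S.~A.~Moeller, Fire control on graphs, \emph{J. Combin. Math. Combin. Comput.}, 41 (2002), 19--34.

\end{thebibliography}

\end{document}
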